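\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\eps}{\varepsilon}
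\newcommand{\nnorm}[1]{\lvert\!|\!|#1|\!|\!\rvert}

\title{\bfseries A short proof of a weighted multiple ergodic theorem for Hardy functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bergelson and Reilly on convergence, joint ergodicity and multiple recurrence for weighted averages along functions from a Hardy field, for the whole range of weights $1\prec\log W(x)\prec x$. We show by an example that the convergence and recurrence statements need a correction: their hypothesis should be imposed modulo real polynomials, as it is in the conjecture of Bergelson, Moreira and Richter which the theorem confirms. The proof replaces the functions by polynomials on short intervals. It rests on a PET induction that keeps track only of leading coefficients, and on one application of the Green--Tao equidistribution theorem at a generic base point.
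\end{abstract}

\section{Introduction}

Given a function $W$ that eventually increases to infinity, the $W$-averages of a bounded sequence $(x_n)$ are
\[
\E^W_{n\le N}x_n=\frac1{W(N)}\sum_{n=1}^N\Delta W(n)x_n,\qquad \Delta W(n)=W(n)-W(n-1).
\]
Unweighted averages are written $\E_{n\le N}$ or $\E_{n\in I}$. A slowly growing weight can restore convergence when Ces\`aro averages diverge. A quickly growing weight sees only about $W(N)/W'(N)$ terms before $N$, so that convergence becomes a statement about short intervals. Bergelson, Moreira and Richter \cite{BMR24} studied multiple ergodic averages along Hardy functions for weights of the first kind, under a condition on the functions and all their derivatives. Bergelson and Reilly \cite{BR26} allow both kinds of weights and impose a condition on the functions only. Our purpose is to give a simpler proof of their main theorem. We begin with the terminology.

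A \emph{Hardy field} $\cH$ is a field of germs at $+\infty$ of smooth real functions that is closed under differentiation. We write $f\prec g$ if $f/g\to0$, and $f\preceq g$ if $f/g$ is eventually bounded. A function $f\in\cH$ is \emph{subpolynomial} if $f\preceq x^d$ for some integer $d\ge0$. The least such $d$ is $\deg f$, and $\deg^*f=\min_{q\in\Q[x]}\deg(f-q)$. We put $[t]=\lfloor t+1/2\rfloor$, $\langle t\rangle=t-[t]$ and $e(t)=e^{2\pi it}$. All spans are over $\R$.

\begin{definition}
Let $W,f\in\cH$, with $1\prec\log W\prec x$ and $f$ subpolynomial, and let $d=\deg^*f$. Following \cite{BR26}, $W$ is \emph{compatible} with $f$ if $d=0$ or if
\[
\lim_{x\to\infty}\frac{|f^{(d)}(x)-q(x)|^{1/d}}{(\log W)'(x)}=\infty\quad\text{for all }q\in\Q[x].
\]
The functions $f_1,\dots,f_\ell$ have \emph{property $(\star)$} if $W$ is compatible with every element of $\Span\{f_1,\dots,f_\ell\}$. They have \emph{property $(\star_\R)$} if $W$ is compatible with every element of $\Span\{f_1,\dots,f_\ell\}+\R[x]$.
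\end{definition}

\begin{definition}
$\Poly\{f_1,\dots,f_\ell\}$ is the set of $p\in\R[x]$ such that $f-p\to0$ for some $f\in\Span\{f_1,\dots,f_\ell\}$. A subset of $\R[x]$ is \emph{jointly intersective} if it lies in the span of finitely many polynomials in $\Z[x]$ that have a common root modulo every positive integer. A nonzero $q_0\in\Z[x]$ with a root modulo every positive integer is \emph{intersective}; such a polynomial is nonconstant.
\end{definition}

\begin{maintheorem}[cf.\ {\cite[Theorem A]{BR26}}]\label{thm:main}
Let $f_1,\dots,f_\ell\in\cH$ be subpolynomial, let $W\in\cH$ tend to infinity with $\log W\prec x$, and let $(X,\mathscr B,\mu,T)$ be an invertible measure preserving system.
\begin{enumerate}[label=(\roman*)]
\item If $(\star_\R)$ holds, then for all $h_1,\dots,h_\ell\in L^\infty(X)$ the averages
\begin{equation}\label{eq:main}
\E^W_{n\le N}\,T^{[f_1(n)]}h_1\cdots T^{[f_\ell(n)]}h_\ell
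\end{equation}
converge in $L^2(X)$.
\item Suppose that $(\star)$ holds and that $|f-q|\to\infty$ for every nontrivial linear combination $f$ of $f_1,\dots,f_\ell$ and every $q\in\Z[x]$. Then \eqref{eq:main} converges in $L^2(X)$ to $h_1^*\cdots h_\ell^*$, where $h^*$ is the projection of $h$ onto the $T$-invariant functions.
\item If $(\star_\R)$ holds, $\Poly\{f_1,\dots,f_\ell\}$ is jointly intersective and $\mu(A)>0$, then
\[
\lim_{N\to\infty}\E^W_{n\le N}\,\mu(A\cap T^{-[f_1(n)]}A\cap\dots\cap T^{-[f_\ell(n)]}A)>0.
\]
\end{enumerate}
\end{maintheorem}

This differs from the statement in \cite{BR26} in two places, and in both the original wording is false. First, the hypothesis of (ii) is printed there as $\Poly\{f_1,\dots,f_\ell\}\cap\Z[x]=\{0\}$, which would allow $f_1=f_2=x^{3/2}$. We use the condition from \cite{BMR24} with which \cite{BR26} identifies it. Second, (i) and (iii) are asserted there under $(\star)$, and this is refuted by the following example.

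\begin{example}
Let $\alpha$ be irrational, $W(x)=x$, and
\[
f_1(x)=x,\qquad f_2(x)=2x,\qquad f_3(x)=2x^3+4\alpha x^2+\log\log x.
\]
Modulo $\Q[x]$, a linear combination of these functions is zero or has as leading term an irrational multiple of $x$, $x^2$ or $x^3$. So $(\star)$ holds, and $\Poly\{f_1,f_2,f_3\}=\R x$ is jointly intersective. On $(\R/\Z)^2\times\Z/2\Z$ take
\[
T(y,z,j)=(y+\alpha,\,z+2y+\alpha,\,j+1),\qquad A=\{(y,z,0):\|z\|<1/32\},
\]
where $\|\cdot\|$ is the distance to $\Z$. Let $c(n)$ be the measure of the intersection in (iii). If $c(n)>0$, then the second difference of the $z$-coordinate at times $0,n,2n$ gives $\|2\alpha n^2\|<1/8$, and the last coordinate shows that $[f_3(n)]$ is even. Hence $c(n)=0$ whenever $\log\log n$ is within $1/4$ of an odd integer. These $n$ have upper density $1$, so $\liminf_N\E_{n\le N}c(n)=0$ and the conclusion of (iii) fails.

The conclusion of (i) fails too. Otherwise $\E_{n\le N}c(n)\to0$, and by partial summation the averages of $c(n)$ with weight $\log\log x$ would tend to $0$. This contradicts Theorem \ref{thm:main}(iii), since $(\star_\R)$ holds for that weight.
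\end{example}

For $W\preceq x$, property $(\star_\R)$ says that every unbounded element of $\Span\{f_1,\dots,f_\ell\}+\R[x]$ grows faster than $\log W$. This is property (WP) of \cite{BMR24}, which $(\star)$ was meant to extend. Thus Theorem \ref{thm:main} contains \cite[Conjecture 6.4]{BMR24}. Part (ii) contains the joint ergodicity theorem of Tsinas \cite{Tsi23}.

The proof in \cite{BR26} uses comparison theorems for summation methods, a weighted version of Boshernitzan's criterion obtained from exponential sum estimates, an adaptation of Richter's induction on nilmanifolds \cite{Ric23}, and several results of \cite{BMR24}. We need none of these. Apart from classical facts, we quote the Host--Kra structure theorem, the Green--Tao equidistribution theorem and, for (ii), the joint ergodicity criterion of Frantzikinakis. None of the three involves weights or Hardy fields.

The use of Taylor polynomials on short intervals comes from \cite{Fra09,Fra10}, and was developed in \cite{Tsi23,Tsi24,DKKST,BR26}. Two observations make it sufficient here.
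\begin{itemize}
\item In the PET induction of \cite{Ber87}, we take van der Corput differences with a step fitted to the leading coefficient of the one polynomial being removed. A simple size condition on leading coefficients then survives every step. Long steps are also used in \cite{BR26}, but there one has to return to Hardy functions and recover $(\star)$ each time.
\item On a nilmanifold, the slowest functions are constant on short intervals and only move the base point. The base point equidistributes, so it is enough to understand the other terms at a \emph{generic} base point. There a single subgroup describes all the intervals. This handles polynomials and very slow functions, which are both excluded in \cite{Tsi24}. The idea of a generic orbit closure is due to Leibman \cite{Lei07}.
\end{itemize}

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects the quoted results and three elementary lemmas. Section \ref{sec:seminorm} shows that a Host--Kra factor is characteristic. In Section \ref{sec:reduction} we deduce Theorem \ref{thm:main} from a statement about nilmanifolds, Theorem \ref{thm:nil}, which is proved in Section \ref{sec:nil}.

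\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries on nilmanifolds}
Throughout, $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is a lattice in $G$. Polynomial maps to or from $G$ are understood in exponential coordinates, in which the group law is polynomial. A closed connected subgroup $H$ is \emph{rational} if $H\cap\Gamma$ is a lattice in $H$. In that case $\mu_H$ is the Haar probability measure of $H\Gamma/\Gamma$. A \emph{rational character} of $H$ is a nonzero continuous homomorphism $\eta:H\to\R$ with $\eta(H\cap\Gamma)\subset\Q$. The translate of a measure $\nu$ by $z\in G$ is $z\nu$, and limits of measures are weak limits. The following facts are classical; see \cite[Chapter 5]{CG90} and \cite{AGH63}.
\begin{enumerate}[label=(N\arabic*)]
\item There are countably many rational subgroups and rational characters. Kernels of rational characters are rational. So are intersections of rational subgroups, and their images and preimages under the quotient by a normal rational subgroup.
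\item A closed connected subgroup normalized by $\Gamma$ is normal.
\item $\Gamma$ has finite index in the group generated by $\Gamma$ and finitely many roots of its elements.
\item If $H$ is the smallest rational subgroup containing $b$, then the flow $(b^t)_{t\in\R}$ on $H\Gamma/\Gamma$ is minimal and uniquely ergodic.
\end{enumerate}

We use the theorem of Green and Tao only in its qualitative form.

\begin{theorem}[{\cite[Theorem 2.9]{GT12}}]\label{thm:GT}
Let $L_k\to\infty$ and let $g_k:\Z\to G$ be polynomial maps of bounded degree. Suppose that for every nonzero continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subset\Z$, writing $\eta(g_k(j))=\sum_d\alpha_{k,d}\binom jd$, there is $d\ge1$ with $L_k^d\|\alpha_{k,d}\|\to\infty$. Then $\E_{j\le L_k}\delta_{g_k(j)\Gamma}\to\mu_G$.
\end{theorem}

For a bounded real function $h$ on a system, put $\partial_mh=h\cdot T^mh$, $\partial_{\mathbf m}=\partial_{m_1}\cdots\partial_{m_s}$ and
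\[
U_{s,M}(h)=\E_{\mathbf m\in\{-M,\dots,M\}^s}\Big|\int\partial_{\mathbf m}h\,d\mu\Big|.
\]
In an ergodic system the Host--Kra seminorms satisfy $\nnorm h_{s+1}^{2^{s+1}}=\lim_M\E_{\mathbf m}|\int\partial_{\mathbf m}h\,d\mu|^2$, with the same range of $\mathbf m$. A \emph{nilsystem} is a translation on a compact quotient of a nilpotent Lie group, not necessarily connected, by a discrete subgroup.

\begin{theorem}[\cite{HK05}]\label{thm:HK}
An ergodic system has factors $\cZ_0\subset\cZ_1\subset\cdots$, each an inverse limit of ergodic nilsystems, such that $\E(h\mid\cZ_s)=0$ if and only if $\nnorm h_{s+1}=0$. For such $h$ we have $U_{s,M}(h)\to0$ as $M\to\infty$.
\end{theorem}

The \emph{suspension} of an ergodic nilsystem $(X,\mu,T)$ is $X\times\R$ modulo $(x,t+1)\sim(Tx,t)$, with the flow that translates $t$. By \cite[\S1.11]{Lei05}, $X$ embeds in some $G/\Gamma$ so that $T$ becomes translation by some $b\in G$. The map $(x,t)\mapsto(b^tx,t\bmod1)$ identifies the suspension with an orbit closure in $G/\Gamma\times\R/\Z$. So by (N4) the suspension is itself a flow $(a^t)$ by translations on a space of the form $G/\Gamma$, and its Haar measure is $\mu\times dt$.

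\subsection{Preliminaries on weighted averages}
We may assume that $\cH$ is maximal, so that it contains $\R(x)$ and the logarithms and real powers of its positive elements \cite{Bos81}. Its elements are eventually monotone, and any two are comparable in growth. We use the following consequences freely. If $|g|\to\infty$, then $\lim f'/g'=\lim f/g$, and $g'\succ x^{-c}$ for every $c>1$. If $f\preceq x^c$, then $f'\preceq x^{c-1}$. Finitely many values of $n$ never matter, so we assume that $\Delta W>0$ and $W(0)=0$.

Put $\Lambda=W/W'$, so that $1\prec\Lambda\prec x^2$. For $g\in\cH$ of degree $d\ge1$, put $\lambda_g=|g^{(d)}|^{-1/d}$, and call $g$ \emph{active} if $\lambda_g\prec\Lambda$. If $g$ grows like $x^d$, then it is active. If $x^{d-1}\prec g\prec x^d$, then $g$ is active exactly when $W$ is compatible with it. Hence every unbounded function with which $W$ is compatible is active. For $1\prec g\prec x$, being active means that $\log W\prec g$.

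\begin{lemma}[cf.\ {\cite[Appendix A]{Ric23}}]\label{lem:normal}
Under $(\star_\R)$, the vector $\mathbf f=(f_1,\dots,f_\ell)$ can be written as
\begin{equation}\label{eq:normal}
\mathbf f=p+g_1v_1+\dots+g_rv_r+o(1),
\end{equation}
where $p:\R\to\R^\ell$ is a polynomial, $v_j\in\R^\ell$, and $g_1\prec\dots\prec g_r$ are positive active functions, none of which grows like an integer power of $x$. Let $V=\Span\{v_1,\dots,v_r\}$. If $\Poly\{f_1,\dots,f_\ell\}$ is jointly intersective, then
\begin{equation}\label{eq:inters}
p\text{ is congruent modulo }V\text{ to a polynomial divisible by an intersective }q_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $d=\max_i\deg f_i$. In $\Span\{f_1,\dots,f_\ell,1,x,\dots,x^d\}$, choose one positive element of each growth rate that occurs, choosing a power of $x$ for the rates $1,x,\dots,x^d$. These elements form a basis, and expanding $\mathbf f$ in it gives \eqref{eq:normal}.

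If $\xi\perp V$, then $\xi\cdot p\in\Poly\{f_1,\dots,f_\ell\}$. So the orthogonal projection of $p$ to $V^\perp$ has its coordinates in that set. If finitely many integer polynomials have a common root modulo every integer, then a suitable multiple $q_0$ of their greatest common divisor is a $\Z[x]$-linear combination of them, and hence is intersective. If they all vanish, take $q_0=x$.
\end{proof}

\begin{lemma}\label{lem:intervals}
Let $\mathscr F$ be a finite set of active functions. The large integers can be partitioned into consecutive intervals $I_k=(N_k,N_k+L_k]$ with $L_k\to\infty$ so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $k(n)$ is the index of the interval containing $n$, then uniformly for $|c|\le1$,
\[
\E^W_{n\le N}c(n)=\E^W_{n\le N}\E_{n'\in I_{k(n)}}c(n')+o(1).
\]
\item Each $g\in\mathscr F$ is either \emph{fast}, meaning that $|g^{(d)}(N_k)|L_k^d\to\infty$ for $d=\deg g$, or \emph{slow}, meaning that $g\prec x$ and the oscillation of $g$ on $I_k$ tends to $0$.
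\item For $g\in\mathscr F$, the Taylor polynomial at $N_k$ of any fixed order $D\ge4\deg g$ differs from $g$ by $o(1)$ on $I_k$, and each sequence $|g^{(i)}(N_k)|L_k^i$ has a limit in $[0,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_0=\min(\Lambda,x^{3/4})$. Let $\lambda_0$ be the largest of $1$ and those $\lambda_g$, $g\in\mathscr F$, for which $\lambda_g\prec\Lambda_0$. Put $L=\sqrt{\lambda_0\Lambda_0}\in\cH$, $L_k=\lfloor L(N_k)\rfloor$ and $N_{k+1}=N_k+L_k$.

We have $(\log W)'=1/\Lambda\prec1/L$ and $(\log\Lambda)'\preceq1/x\prec1/L$. So $W$, $\Lambda$ and $W'=W/\Lambda$ vary by a factor $1+o(1)$ on $[N_k,N_{k+1}]$. Thus the weights are asymptotically constant on each interval, and the last interval has negligible weight. This gives (a).

If $\lambda_g\prec\Lambda_0$, then $\lambda_g\prec L$ and $g$ is fast. Otherwise $\lambda_g\succeq x^{3/4}$, because $g$ is active, and so $g^{(d)}\preceq x^{-3d/4}$. Since $g^{(d-1)}$ is unbounded, this forces $d=1$. Then $L|g'|=L/\lambda_g\to0$, so $g$ is slow.

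In (c), the Taylor remainder is $O(N_k^{d-D-1}L_k^{D+1})=O(N_k^{d-(D+1)/4})$, and the limits exist because $g^{(i)}L^i\in\cH$.
\end{proof}

Slow functions are handled by an invariance property.

\begin{lemma}\label{lem:invariance}
Let $g\in\cH$ be positive with $\log W\prec g\prec x$, and let $\sigma\in\cH^r$ satisfy $\sigma/g\to v\in\R^r$. For each $t\in\R$,
\[
\E^W_{n\le N}\big(\Phi(\sigma(n)+tv)-\Phi(\sigma(n))\big)\to0,
\]
uniformly over $1$-Lipschitz functions $\Phi:\R^r\to[-1,1]$.
\end{lemma}

\begin{proof}
By mollifying we may assume that $\Phi$ is smooth. Put $\Psi(y)=\int_0^t\Phi(y+\tau v)\,d\tau$. Since $\sigma'=g'(v+o(1))$,
\[
(\Psi\circ\sigma)'=g'\big(\Phi(\sigma+tv)-\Phi(\sigma)+o(1)\big).
\]
As $\sigma'\to0$, the average in question equals $W(N)^{-1}\int_{x_0}^N(W'/g')(\Psi\circ\sigma)'\,dx+o(1)$ for a large fixed $x_0$. Here $\Psi$ is bounded and $W'/g'$ is monotone. Integration by parts bounds the integral by $O(1+W'(N)/g'(N))$, and this is $o(W(N))$ because $(\log W)'\prec g'$.
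\end{proof}

\section{Seminorm estimates}\label{sec:seminorm}

Fix a system. In this section all functions on $X$ are real and bounded by $1$. We often use the following remark. If exponents are changed by bounded integers depending on $n$, then an average of absolute values of correlations is at most the sum of the corresponding averages over the finitely many constant changes.

\begin{definition}
A sequence of functionals $A_k(h)$ is \emph{$s$-controlled} if for every $\eps>0$ there is $C$ such that, for each $M\ge2$,
\[
A_k(h)\le\eps+C\,U_{s,M}(h)+o_{k\to\infty}(1)\quad\text{uniformly in }h.
\]
\end{definition}

\begin{theorem}\label{thm:seminorm}
For active $g_1,\dots,g_r\in\cH$ there is $s$ such that the sequence
\[
B_N(h)=\sup_{h_1,\dots,h_r}\E^W_{n\le N}\Big|\int h\prod_{i=1}^rT^{[g_i(n)]}h_i\,d\mu\Big|
\]
is $s$-controlled.
\end{theorem}

We first prove an analogue for polynomials. Fix integers $L=L_k\to\infty$. A real polynomial $P$ whose coefficients depend on $k$ is \emph{admissible} if it has a fixed degree $d\ge1$ and its leading coefficient $a$ satisfies
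\[
a=O(1)\qquad\text{and}\qquad|a|L^d\to\infty.
\]
Nothing is assumed about the other coefficients. For a list $\cP=(P_1,\dots,P_r)$, put
\[
A_k(\cP;h)=\sup_{h_1,\dots,h_r}\E_{j\le L}\Big|\int h\prod_{i=1}^rT^{[P_i(j)]}h_i\,d\mu\Big|.
\]

\begin{proposition}\label{prop:PET}
If every member of $\cP$ is admissible, then $A_k(\cP;\cdot)$ is $s$-controlled for all sufficiently large $s$.
\end{proposition}

\begin{proof}
Put $P_0=0$, $h_0=h$ and $R=P_r$. For a positive integer $q=q_k=o(L)$, define
\[
P_i^m(j)=P_i(j+mq)-R(j+mq)+R(j)\qquad(0\le i<r).
\]
With a suitable choice of signs in $u(j)=\pm\prod_{i<r}T^{[P_i(j)]-[R(j)]}h_i$, the average in the definition of $A_k$ equals $\int h_r\E_ju(j)\,d\mu$. For fixed $K$, van der Corput's inequality with step $q$ reads
\[
\|\E_{j\le L}u(j)\|_{L^2}^2\le\frac2K\sum_{m=0}^{K-1}\E_{j\le L}\Big|\int u(j)u(j+mq)\,d\mu\Big|+O(Kq/L).
\]
Composing each integrand with $T^{[R(j)]}$, we get
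\begin{equation}\label{eq:vdc}
A_k(\cP;h)^2\le\frac2K\sum_{m=0}^{K-1}\sum_{\omega}\sup_{h_1,\dots,h_{r-1}}\E_{j\le L}\Big|\int\prod_{i=0}^{r-1}T^{[P_i(j)]}h_i\cdot T^{[P_i^m(j)]+\omega_i}h_i\,d\mu\Big|+o(1),
\end{equation}
where $\omega$ ranges over $\{-1,0,1\}^r$. Let $a$ be the leading coefficient of $R$.

\medskip\noindent\textbf{Linear lists.} Take $q=\lceil1/|a|\rceil$. Then $q=o(L)$ and $1\le|aq|\le b$ for a constant $b$. Each $P_i^m-P_i$ is constant in $j$. So for $i\ge1$ the $i$th factor in \eqref{eq:vdc} is $T^{[P_i(j)]}$ applied to one of three functions that do not depend on $j$. The factor with $i=0$ is $\partial_{[-aqm]+\omega_0}h$. Take $K=\lfloor(M-2)/b\rfloor+1$. The integers $[-aqm]+\omega_0$ then lie in $[-M,M]$, and each occurs $O(1)$ times. Therefore
\[
A_k(P_1,\dots,P_r;h)^2\le C\,\E_{|m|\le M}A_k(P_1,\dots,P_{r-1};\partial_mh)+o(1),
\]
with $C$ independent of $M$. Iterating with the Cauchy--Schwarz inequality gives $A_k(\cP;h)^{2^r}\le C'U_{r,M}(h)+o(1)$. Since $A\le\eps+\eps^{1-2^r}A^{2^r}$ for $A\ge0$, the list is $r$-controlled. Lengthening a list can only increase $A_k$, so it is $s$-controlled for all $s\ge r$.

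\medskip\noindent\textbf{The induction.} We may discard constant terms and merge equal members of $\cP$, at the cost of a constant factor in $A_k$. We may also split the indices $k$ into finitely many classes and treat each separately. In this way all coincidences between coefficients, and all choices below, can be taken to be independent of $k$.

Order the list so that its last member $R$, the \emph{pivot}, has the largest degree $d$. The \emph{type} of the list is $(\dots,w_2,w_1)$, where $w_t$ is the number of distinct leading coefficients among those $Q_i=P_i-R$, $0\le i<r$, that have degree $t$. Types are well ordered lexicographically. We prove the proposition by induction on the type, with a threshold for $s$ that depends only on the type and on $r$. By the linear case we may assume that $d\ge2$. Choose
\[
q=\Big\lceil L\big/\sqrt{|a|L^d}\,\Big\rceil,\qquad\text{so that}\qquad q=o(L),\quad aq=O(1),\quad|aq|L^{d-1}\to\infty.
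\]
Let $\cP^m$ consist of $P_1,\dots,P_{r-1}$ and $P_0^m,\dots,P_{r-1}^m$.

\emph{The members of $\cP^m$ are admissible, except for at most $r$ values of $m$.} If $\deg P_i=d$, then $P_i^m$ has the same leading term as $P_i$. Otherwise $\deg P_i^m\le d-1$, and the coefficient of $j^{d-1}$ in $P_i^m$ is $b_i-daqm$, where $b_i$ is either $0$ or the leading coefficient of $P_i$. This is $O(1)$ for fixed $m$. Since $d\ge2$, it is at least $|aq|$ in absolute value for all but at most one $m$.

\emph{For the remaining $m$, the list $\cP^m$ has smaller type for a suitable pivot.} The polynomials $P-R$, for $P\in\cP^m\cup\{0\}$, are the $Q_i(j)$ and the $Q_i(j+mq)$. They have the same leading terms as the $Q_i$. Choose $R'\in\cP^m\cup\{0\}$ with $t=\deg(R'-R)$ minimal and, subject to this, with $\deg R'$ maximal. If $t<d$, then $\deg R'=d$. If $t=d$, then every $P$ attains the minimum. In both cases $R'$ has the largest degree in $\cP^m$, so it can serve as the pivot. Subtracting $R'-R$ from all the $P-R$ lowers $w_t$ by one and leaves $w_{t+1},w_{t+2},\dots$ unchanged.

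Only finitely many types occur among lists of length at most $2r$ and degree at most $d$. So the induction hypothesis gives a threshold, independent of $m$, beyond which these lists $\cP^m$ are all $s$-controlled. By \eqref{eq:vdc},
\[
A_k(\cP;h)^2\le2\cdot3^r\Big(\frac rK+\max_mA_k(\cP^m;h)\Big)+o(1),
\]
where the maximum is over the nonexceptional $m<K$. Taking $K$ large in terms of $\eps$ shows that $A_k(\cP;\cdot)^2$ is $s$-controlled, and hence so is $A_k(\cP;\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seminorm}]
We use induction on $r$; for $r=0$ take $s=0$. Write $c(\mathbf n)=|\int h\prod_iT^{n_i}h_i\,d\mu|$ for $\mathbf n\in\Z^r$, and $\mathbf g=(g_1,\dots,g_r)$. We claim that there are $s$ and a proper subset $S$ of $\{1,\dots,r\}$ with the following property. For every $\eps>0$ there is $C$ such that, for each $M\ge2$ and uniformly in the functions,
\begin{equation}\label{eq:cluster}
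\E^W_{n\le N}c([\mathbf g(n)])\le\eps+C\sum_{\omega\in\{-1,0,1\}^S}\E^W_{n\le N}U_{s,M}\Big(h\prod_{i\in S}T^{[g_i(n)]+\omega_i}h_i\Big)+o(1).
\end{equation}
This suffices. Let $B'_N$ be the functional belonging to $(g_i)_{i\in S}$, which is $s'$-controlled for some $s'$. Since $\partial_{\mathbf m}$ is multiplicative and commutes with $T$, each average on the right is at most $\E_{\mathbf m}B'_N(\partial_{\mathbf m}h)$. As $\E_{\mathbf m}U_{s',M}(\partial_{\mathbf m}h)=U_{s+s',M}(h)$, it follows that $B_N$ is $(s+s')$-controlled.

Suppose first that $g_i\succeq x$ for some $i$. Apply Lemma \ref{lem:intervals} to the $g_i$, and let $S$ be the set of slow indices, which is proper. For fast $g_i$, cut off the Taylor expansion of $g_i(N_k+j)$ at the largest order $t\le4\deg g_i$ with $|g_i^{(t)}(N_k)|L_k^t\to\infty$. Then $t\ge\deg g_i$, so $g_i^{(t)}$ is bounded. The resulting polynomial is therefore admissible, and it differs from $g_i(N_k+j)$ by $O(1)$ for $j\le L_k$. For slow $g_i$, large $n$ and $n'\in I_{k(n)}$, the integers $[g_i(n')]$ and $[g_i(n)]$ differ by at most $1$. Now \eqref{eq:cluster} follows by applying Proposition \ref{prop:PET} to the inner average in Lemma \ref{lem:intervals}(a).

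Suppose now that $g_i\prec x$ for all $i$. Let $g=\max_i|g_i|$, $v=\lim\mathbf g/g\ne0$ and $S=\{i:v_i=0\}$. The function $\Phi(y)=\max_{\mathbf n}c(\mathbf n)\max(0,1-|y-\mathbf n|_\infty)$ is $1$-Lipschitz, and
\[
\tfrac12c([y])\le\Phi(y)\le\max_{\omega\in\{-1,0,1\}^r}c([y]+\omega).
\]
By Lemma \ref{lem:invariance}, for each fixed $k$,
\[
\E^W_{n\le N}c([\mathbf g(n)])\le2\,\E^W_{n\le N}\E_{j\le k}\Phi(\mathbf g(n)+jv)+o(1).
\]
The polynomials $v_ij$, $i\notin S$, are admissible for $L_k=k$. Apply Proposition \ref{prop:PET} to the inner average, absorbing $T^{[g_i(n)]}$ into $h_i$ for $i\notin S$. Taking $k$ large in terms of $\eps$ and $M$ gives \eqref{eq:cluster}.
\end{proof}

\begin{corollary}\label{cor:char}
Assume $(\star)$ and let the system be ergodic. Put $f_0=0$, and let $J\subset\{0,\dots,\ell\}$ contain $0$ and be such that $f_i-f_j$ is unbounded for distinct $i,j\in J$. There is $s$ such that, for every bounded real sequence $c(n)$, replacing each $h_i$ by $\E(h_i\mid\cZ_s)$ changes
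\[
\E^W_{n\le N}c(n)\int\prod_{i\in J}T^{[f_i(n)]}h_i\,d\mu\qquad\text{and}\qquad\E^W_{n\le N}c(n)\prod_{i\in J\setminus\{0\}}T^{[f_i(n)]}h_i
\]
by $o(1)$, the latter in $L^2(X)$.
\end{corollary}

\begin{proof}
By multilinearity it suffices to show that both expressions tend to $0$ when $\E(h_i\mid\cZ_s)=0$ for one of the functions involved. Compose the integrand with $T^{-[f_i(n)]}$, and apply Theorem \ref{thm:seminorm} to the active functions $f_j-f_i$, $j\in J\setminus\{i\}$. Let $N\to\infty$, then $M\to\infty$ using Theorem \ref{thm:HK}, and then $\eps\to0$. The first expression tends to $0$, uniformly in the other functions. For the second, take $h_0$ to be that average itself.
\end{proof}

\section{Reduction of Theorem \ref{thm:main} to nilmanifolds}\label{sec:reduction}

In this section we prove Theorem \ref{thm:main}, assuming the following result.

\begin{theorem}\label{thm:nil}
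Let $\mathbf f$ have the form \eqref{eq:normal}, let $t\mapsto a^t$ be a continuous homomorphism $\R^\ell\to G$, and let $G_0$ be a rational subgroup.
\begin{enumerate}[label=(\alph*)]
\item The limit $\nu=\lim_N\E^W_{n\le N}a^{\mathbf f(n)}\mu_{G_0}$ exists and is invariant under $a^V$.
\item If \eqref{eq:inters} holds, then there are rational subgroups $H$ and $G_1\supset G_0$, a neighborhood $D$ of the identity in $G_1$, and $c>0$ such that $\nu\ge c\int_Dz\mu_H\,dz$, where $dz$ is Haar measure on $G_1$.
\end{enumerate}
\end{theorem}

Taking $G_0$ trivial and conjugating $\Gamma$, we see that $(a^{\mathbf f(n)}y)$ has a limit distribution with respect to $W$-averages for every $y\in G/\Gamma$. On the circle we recover the sufficiency part of the uniform distribution criterion of \cite{BR26}.

\begin{corollary}\label{cor:weyl}
If $W$ is compatible with $f$ and $d=\deg^*f\ge1$, then $(f(n))$ is uniformly distributed modulo $1$ with respect to $W$-averages.
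\end{corollary}

\begin{proof}
Write $f=q+g$, where $q\in\Q[x]$, $\deg g=d$, and $\alpha=\lim g/x^d$ is zero or irrational. If $\alpha=0$, apply Theorem \ref{thm:nil}(a) on $\R/\Z$ with $V=\R$. Otherwise apply Lemma \ref{lem:intervals} to $g$. In the Taylor polynomial of $f(N_k+j)$, the coefficient of $\binom jd$ is $d!\,\alpha+o(1)$ plus a rational number with fixed denominator. Theorem \ref{thm:GT} on $\R/\Z$ and Lemma \ref{lem:intervals}(a) finish the proof.
\end{proof}

For part (ii) we follow \cite{Tsi23} in using the next criterion.

\begin{theorem}[{\cite[Theorem 1.1]{Fra23}}]\label{thm:Fra}
Let $(X,\mathscr B,\mu,T)$ be ergodic and let $b_1,\dots,b_\ell:\N\to\Z$ be arbitrary sequences. Suppose that
\begin{itemize}
\item for some $s$, we have $\E_{n\le N}\prod_iT^{b_i(n)}h_i\to0$ in $L^2$ whenever the $h_i$ are bounded and $\E(h_i\mid\cZ_s)=0$ for some $i$;
\item $\E_{n\le N}e(\sum_it_ib_i(n))\to0$ for every nonzero $(t_1,\dots,t_\ell)\in[0,1)^\ell$.
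\end{itemize}
Then $\E_{n\le N}\prod_iT^{b_i(n)}h_i\to\prod_i\int h_i\,d\mu$ in $L^2$ for all $h_1,\dots,h_\ell\in L^\infty(X)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} given Theorem \ref{thm:nil}]
Passing to the factor generated by the given functions, we may assume that $X$ is a standard probability space. By the ergodic decomposition and dominated convergence, we may assume that it is ergodic. We may also take the $h_i$ real and bounded by $1$. Put $f_0=0$. Call $i,j\in\{0,\dots,\ell\}$ equivalent if $f_i-f_j$ is bounded, and let $J\ni0$ be a set of representatives. Let $s$ be given by Corollary \ref{cor:char}.

\medskip\noindent\textbf{Part (i).} If $\deg^*f_i=0$, then $f_i=q+c+\delta$ with $q\in\Q[x]$, $c\in\R$ and $\delta\to0$. Add a small constant to $f_i$, negative if $\delta$ is eventually negative and positive otherwise. For large $n$ this leaves $[f_i(n)]$ unchanged and keeps $\langle f_i(n)\rangle$ away from $\pm1/2$. In view of Corollary \ref{cor:weyl}, we may therefore assume that for every $i$ the limit distribution of $f_i(n)$ modulo $1$ has no atom at $1/2$.

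If $f_i-f_j\to c$ with $j\in J$, then the integer
\[
[f_i(n)]-[f_j(n)]=c-\langle f_i(n)\rangle+\langle f_j(n)\rangle+o(1)
\]
takes finitely many values. For large $n$ the indicator of each value is a continuous function of $\langle f_i(n)\rangle$ and $\langle f_j(n)\rangle$. Splitting \eqref{eq:main} according to these values and grouping equivalent indices, we are reduced to the convergence of
\begin{equation}\label{eq:chi}
\E^W_{n\le N}\,\chi\big(\langle f_1(n)\rangle,\dots,\langle f_\ell(n)\rangle\big)\prod_{i\in J\setminus\{0\}}T^{[f_i(n)]}h_i
\end{equation}
for continuous $\chi:[-1/2,1/2]^\ell\to\R$. By Corollary \ref{cor:char}, Theorem \ref{thm:HK} and approximation, we may assume that $X$ is an ergodic nilsystem and that the $h_i$ are continuous.

Let $Y$ be the suspension of $X$, and let $\R^\ell$ act on $Y^\ell$ coordinatewise. For $t_i\in[-1/2,1/2)$ put
\[
F\big((x_1,t_1),\dots,(x_\ell,t_\ell)\big)=\chi(t_1,\dots,t_\ell)\prod_{i\in J\setminus\{0\}}h_i(x_i).
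\]
The value of \eqref{eq:chi} at $x$ is $\E^W_{n\le N}F(a^{\mathbf f(n)}y)$, where $y=((x,0),\dots,(x,0))$. By Theorem \ref{thm:nil}(a), the sequence $(a^{\mathbf f(n)}y)$ has a limit distribution. The function $F$ is bounded, and it is continuous outside the sets $\{t_i=-1/2\}$, which are null for this distribution. So \eqref{eq:chi} converges at every point, and hence in $L^2$.

\medskip\noindent\textbf{Part (ii).} Here $J=\{0,\dots,\ell\}$, and Corollary \ref{cor:weyl} applies to every nontrivial linear combination of the $f_i$. Let $(t_1,\dots,t_\ell)\in[0,1)^\ell$ be nonzero, and write $e(t_i[f_i])=e(t_if_i)e(-t_i\langle f_i\rangle)$. Since $f_i(n)$ is uniformly distributed, the last factor can be approximated on average by trigonometric polynomials in $f_i(n)$ bounded by $1$. Each combination $\sum_i(t_i+m_i)f_i$ with $m_i\in\Z$ is nontrivial, so $\E^W_{n\le N}e(\sum_it_i[f_i(n)])\to0$. Together with Corollary \ref{cor:char}, this gives both hypotheses of Theorem \ref{thm:Fra} for $W$-averages.

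To pass to Ces\`aro averages, choose finite lists $\mathcal N_k$ of positive integers whose empirical distributions are within $1/k$ of $\E^W_{n\le k}\delta_n$ in total variation. Form a sequence $(n_j)$ in stages, where stage $k$ consists of copies of $\mathcal N_k$. Use so many copies that this stage is at least $k$ times as long as all earlier stages and $\mathcal N_{k+1}$ together. For a bounded sequence, a Ces\`aro average along $(n_j)$ that ends during stage $k+1$ is within $O(1/k)$ of a convex combination of $\E^W_{n\le k}$ and $\E^W_{n\le k+1}$. So Theorem \ref{thm:Fra} applies to $b_i(j)=[f_i(n_j)]$. The Ces\`aro average at the end of stage $k$ is within $O(1/k)$ of $\E^W_{n\le k}$, and (ii) follows.

\medskip\noindent\textbf{Part (iii).} The limit exists by (i). A jointly intersective set contains no nonzero constant, so $f_i-f_j\to0$ for equivalent $i,j$. Thus $[f_i(n)]=[f_j(n)]$ for all large $n$ in
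\[
E=\{n:|\langle f_i(n)\rangle|<1/4\text{ for all }i\}.
\]
For $B\in\mathscr B$ write $\beta_n(B)=1_E(n)\,\mu(\bigcap_{i=0}^\ell T^{-[f_i(n)]}B)$. Choose $\delta\in(0,1)$ so that $A'=\{\E(1_A\mid\cZ_s)\ge\delta\}$ has positive measure. By Corollary \ref{cor:char},
\[
\E^W_{n\le N}\beta_n(A)\ge\delta^{\ell+1}\E^W_{n\le N}\beta_n(A')-o(1).
\]
We pass to a nilsystem as in \cite{FK78}. By martingale convergence there is a nilsystem factor in which the set $B$, where the conditional expectation of $1_{A'}$ exceeds $1-\frac1{2(\ell+1)}$, has positive measure. A union bound gives $\beta_n(A')\ge\beta_n(B)/2$.

Let $G/\Gamma$ be the suspension of this nilsystem, and let $\tilde B=B\times[0,1/4)$. If $(x,t)$ and $a^\tau(x,t)$ both lie in $\tilde B$, then $|\langle\tau\rangle|<1/4$ and $T^{[\tau]}x\in B$. Hence $\beta_n(B)\ge\mu_G(\bigcap_{i=0}^\ell a^{-f_i(n)}\tilde B)$. After conjugating $\Gamma$, we may assume that every neighborhood of the point $\Gamma$ meets $\tilde B$ in positive measure.

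Apply Theorem \ref{thm:nil} to $(f_0,\dots,f_\ell)$ on $(G/\Gamma)^{\ell+1}$, with $G_0$ the diagonal subgroup. All the measures involved have marginals $\mu_G$. So approximating $1_{\tilde B}$ in $L^1(\mu_G)$ by continuous functions gives
\[
\liminf_{N\to\infty}\E^W_{n\le N}\beta_n(B)\ge\nu(\tilde B^{\ell+1}).
\]
Choose bounded neighborhoods $D_1\subset G_1$, $D_2\subset H$ and $O\subset G$ of the identity so that $D_1\cdot(g,\dots,g)\subset D$ for $g\in O$. By Theorem \ref{thm:nil}(b) and the right invariance of $dz$, there is $c'>0$ with
\[
\nu(\tilde B^{\ell+1})\ge c'\int_{D_1}\int_{D_2}\Big(\int_O\prod_{i=0}^\ell1_{\tilde B}(z_igw_i\Gamma)\,dg\Big)dw\,dz.
\]
The inner integral is continuous in $(z,w)$, because translations act continuously on $L^1_{\mathrm{loc}}(G)$. It is positive when $z$ and $w$ are the identity. Therefore $\nu(\tilde B^{\ell+1})>0$.
\end{proof}

\section{Uniform distribution on nilmanifolds}\label{sec:nil}

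It remains to prove Theorem \ref{thm:nil}. Apply Lemma \ref{lem:intervals} to $\{g_1,\dots,g_r\}$, and write
\[
\mathbf f=p+u+\sigma+o(1),\qquad u=\sum_{g_j\text{ fast}}g_jv_j,\qquad\sigma=\sum_{g_j\text{ slow}}g_jv_j.
\]
Let $V'$ and $V''$ be spanned by the $v_j$ that occur in $u$ and in $\sigma$, respectively. Let $G_1$ be the smallest rational subgroup containing $G_0$ and $a^{V''}$. We treat $\sigma$ first, and then $p+u$.

\begin{lemma}\label{lem:slow}
$\E^W_{n\le N}a^{\sigma(n)}\mu_{G_0}\to\mu_{G_1}$.
\end{lemma}

\begin{proof}
We may assume that $G=G_1$. We use induction on the number of terms of $\sigma$; if there are none, then $G_0=G_1$. Let $gv$ be the term of fastest growth, put $b=a^v$, and let $\nu$ be a limit point of the averages. Lemma \ref{lem:invariance}, applied to $\Phi(t)=\int F(a^ty)\,d\mu_{G_0}(y)$ for smooth $F$, shows that $\nu$ is invariant under the flow $(b^t)$.

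Let $K$ be the smallest rational subgroup containing all conjugates of $b$. It is normalized by $\Gamma$, so it is normal. The term $gv$ disappears in $G/K$. By the induction hypothesis, $\nu$ and $\mu_G$ have the same projection to $G/K\Gamma$.

For each proper rational subgroup $K'$ of $K$, the set $\{z\in G:z^{-1}bz\in K'\}$ is a proper algebraic subset of $G$, and hence is null. By (N1) and (N4), the flow $(b^t)$ is therefore uniquely ergodic on almost every fiber $zK\Gamma/\Gamma$. The conditional measures of $\nu$ and of $\mu_G$ on almost every fiber are invariant, so they agree. Thus $\nu=\mu_G$.
\end{proof}

The next proof uses the factorization method of \cite{Lei05,GT12}, carried out for all base points at once. Divisibility is tracked as in \cite{BLL08}.

\begin{proposition}\label{prop:fast}
Let $p_0:\R\to\R^\ell$ be a polynomial divisible by an intersective $q_0$. There are a rational subgroup $H$, a number $c>0$ and a probability measure $\kappa\ge c\mu_H$ with the following property. If $p_1$ is any $V'$-valued polynomial, then for almost every $z\in G_1$,
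\[
\E_{n\in I_k}\delta_{a^{(p_0+p_1+u)(n)}z'\Gamma}\longrightarrow z\kappa\qquad\text{as $k\to\infty$ and $z'\to z$ in $G_1$, jointly.}
\]
\end{proposition}

\begin{proof}
\textbf{The subgroup.} Consider pairs $(H,\gamma)$, where $H$ is a rational subgroup, $\gamma(x)$ is a finite product of terms $w^{q(x)}$ with $w\in\Gamma$ and $q\in q_0\Q[x]$, and
\[
\Psi(z,t,x):=z^{-1}a^{t+p_0(x)}z\,\gamma(x)^{-1}\in H\qquad\text{for all }z\in G_1,\ t\in V',\ x\in\R.
\]
The pair $(G,1)$ qualifies. Fix a pair with $\dim H$ minimal, and let $\eta$ be a rational character of $H$. Since $z^{-1}a^tz=\Psi(z,t,x)\Psi(z,0,x)^{-1}$ lies in $H$, we have
\[
\eta(\Psi(z,t,x))=\xi_z(t)+\pi_z(x).
\]
Here $\xi_z$ is a linear form on $V'$, $\pi_z\in\R[x]$, and their coefficients are polynomial functions of $z$. By the Baker--Campbell--Hausdorff formula, $q_0$ divides $\pi_z$.

\smallskip
\textbf{Claim:} It cannot happen that $\xi_z=0$ for all $z$ while $\pi_z-\pi_z(0)$ is a fixed polynomial in $\Q[x]$.

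\smallskip
If it did, then $-\pi_z(0)$ would be the remainder of that fixed polynomial on division by $q_0$. So $\pi_z=\pi\in q_0\Q[x]$ would not depend on $z$. Take $w\in H\cap\Gamma$ with $\eta(w)\ne0$. Then the pair $(\ker\eta,\,w^{\pi/\eta(w)}\gamma)$ contradicts minimality. This proves the claim.

\medskip\noindent\textbf{The measure.} By (N3), the factors of $\gamma(n)$ are powers, with exponents in $\Z[n]$, of fixed elements of a group that contains $\Gamma$ with finite index. So $y_n=\gamma(n)\Gamma$ is periodic, say with period $Q$. Moreover, the stabilizer of $y_n$ in $H$ is commensurable with $H\cap\Gamma$, so each orbit $Hy_n$ is a compact nilmanifold. Let $\kappa$ be the average of the Haar measures of $Hy_1,\dots,Hy_Q$. Since $q_0$ is intersective, there is an $n$ for which all the exponents $q(n)$ in $\gamma(n)$ are integers. For this $n$ we have $y_n=\Gamma$, so $\kappa\ge\mu_H/Q$.

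\medskip\noindent\textbf{Generic base points.} For each rational character $\eta$ of $H$, expand
\begin{equation}\label{eq:expand}
\eta\big(\Psi(z,(p_1+u)(x),x)\big)=c_0(z)+\sum_\phi c_\phi(z)\phi(x).
\end{equation}
Here $\phi$ ranges over the fast $g_j$ and finitely many monomials $x^d$ with $d\ge1$, and the $c_\phi$ are polynomial functions on $G_1$. Call a term \emph{trivial} if $c_\phi$ vanishes identically, or if $\phi$ is a monomial and $c_\phi$ is a rational constant. Since $c_{g_j}(z)=\xi_z(v_j)$, the claim shows that some term is not trivial.

Almost every $z\in G_1$ has the property that, for every $\eta$, every nonconstant $c_\phi$ is irrational at $z$. Fix such a $z$. If $\phi$ gives the fastest growing term of \eqref{eq:expand} that is not trivial, then $c_\phi(z)\ne0$, and $c_\phi(z)$ is irrational if $\phi$ is a monomial.

\medskip\noindent\textbf{Equidistribution.} Let $k\to\infty$ along any subsequence, and let $z_k\to z$. Fix a residue class $b$ modulo $Q$. Up to $O(1)$ elements, its intersection with $I_k$ consists of the numbers $n=n_k+Qj$ with $1\le j\le L_k/Q$, where $n_k=N_k+O(1)$. For these $n$,
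\[
a^{(p_0+p_1+u)(n)}z_k\Gamma=z_k\,\Psi\big(z_k,(p_1+u)(n),n\big)\,y_b.
\]
Replace $u$ by its Taylor polynomial at $N_k$ of a large fixed order, which again takes values in $V'$. By Lemma \ref{lem:intervals}(c), this moves the points by $o(1)$. The middle factor becomes a polynomial map of $j$ into $H$, of bounded degree. It suffices to check that these maps satisfy the hypothesis of Theorem \ref{thm:GT} on $Hy_b$.

Every $\eta$ to be tested is a rational character of $H$. Let $\phi$ be as above and let $d=\deg\phi$. The terms of \eqref{eq:expand} that grow faster than $\phi$ add up to a fixed polynomial in $\Q[x]$. If $\psi\preceq\phi$ occurs in \eqref{eq:expand}, $i\ge d$ and $(\psi,i)\ne(\phi,d)$, then $\psi^{(i-d)}\prec\phi$, and so $\psi^{(i)}\prec\phi^{(d)}$ by L'H\^opital's rule. Hence the coefficient of $\binom jd$ is
\[
\alpha_{k,d}=\theta_k+Q^dc_\phi(z)\,\phi^{(d)}(N_k)(1+o(1)),
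\]
where the $\theta_k$ are rational numbers with a common denominator. If $\phi=x^d$, then the second summand tends to an irrational number, so $\|\alpha_{k,d}\|$ is eventually bounded away from $0$. Otherwise the second summand tends to $0$, so for large $k$ its absolute value is at most $\|\alpha_{k,d}\|$, and $|\phi^{(d)}(N_k)|L_k^d\to\infty$ because $\phi$ is fast. In both cases $L_k^d\|\alpha_{k,d}\|\to\infty$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Keep $u$ and $\sigma$ fixed, and write $\nu(p)$ for the limit in (a) when it exists. Suppose first that $p=p_0+p_1$ as in Proposition \ref{prop:fast}. Let $D$ be a bounded fundamental domain for $G_1/(G_1\cap\Gamma)$ that has null boundary and contains a neighborhood of the identity. Normalize $dz$ so that $D$ has measure $1$. For $y\in G_0\Gamma/\Gamma$, write $a^{\sigma(n)}y=z(n,y)\Gamma$ with $z(n,y)\in D$. For $F\in C(G/\Gamma)$, put
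\[
F_k(z)=\E_{n\in I_k}F(a^{(p+u)(n)}z\Gamma),\qquad F_\infty(z)=\int F\,d(z\kappa).
\]
The oscillation of $\sigma$ on $I_k$ tends to $0$, so Lemma \ref{lem:intervals}(a) gives
\begin{equation}\label{eq:twoscale}
\E^W_{n\le N}\int F(a^{\mathbf f(n)}y)\,d\mu_{G_0}(y)=\E^W_{n\le N}\int F_{k(n)}(z(n,y))\,d\mu_{G_0}(y)+o(1).
\end{equation}
By Lemma \ref{lem:slow}, the distribution of $z(n,y)$ in this average tends to $dz$ on $D$. Let $\rho_m$ be the upper semicontinuous envelope of $\sup_{k\ge m}|F_k-F_\infty|$. For every $m$, replacing $F_{k(n)}$ by $F_\infty$ in \eqref{eq:twoscale} causes an error whose upper limit is at most $\int_D\rho_m\,dz$. By Proposition \ref{prop:fast}, $\rho_m$ decreases to $0$ almost everywhere. Since $F_\infty$ is continuous, we obtain the first equality in
\begin{equation}\label{eq:limit}
\nu(p)=\int_Dz\kappa\,dz=\lim_{k\to\infty}\E_{n\in I_k}a^{(p+u)(n)}\mu_{G_1}.
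\end{equation}
The second follows by dominated convergence, because $F_k\to F_\infty$ almost everywhere.

For an arbitrary $p$, the polynomial $p-p(0)$ is divisible by the intersective polynomial $x$. So $\nu(p)=a^{p(0)}\nu(p-p(0))$ exists, and it is still given by the last expression in \eqref{eq:limit}. The middle expression does not involve $p_1$, so $\nu(p)$ does not change when a $V'$-valued polynomial is added to $p$. The last expression shows the same for $V''$-valued polynomials, since $a^{V''}$ preserves $\mu_{G_1}$. Thus $\nu(p)$ depends only on $p$ modulo $V=V'+V''$. Adding constants from $V$ completes the proof of (a).

Under \eqref{eq:inters} we may therefore assume that $p=p_0$. Then (b) follows from \eqref{eq:limit} and the inequality $\kappa\ge c\mu_H$.
\end{proof}

\end{document}
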